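\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\dd}{\textup{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\Exp{\textup{Exponential}(1)}
\def\tod{\to_{\textup{dist}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{First passage times under frequent\\ resetting at correlated times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linn and Lawley found the limiting distribution and moments of the first passage time of a searcher that is frequently reset after independent, light-tailed intervals. We allow the intervals to be dependent and to have only a finite mean. For any search process, any interval distribution, and any bound on the decay of dependence, we give a necessary and sufficient condition for their exponential law to hold for all resetting sequences obeying that bound. We also obtain convergence of moments and construct a sequence that attains the worst-case search time. For diffusive search with exponential intervals and dependence decaying as $n^{-\gamma}$, the law holds throughout the class exactly when $\gamma>1$. The worst-case search time doubles at $\gamma=1$ and is exponentially longer for $\gamma<1$. For search on a network, ergodicity and a moment condition suffice.
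\end{abstract}

\section{Introduction}

The speed of a random search is commonly measured by a first passage time (FPT) \cite{redner}. Returning the searcher to its starting point from time to time can change this FPT drastically, and such stochastic resetting has now been analyzed for diffusion, anomalous diffusion, active particles, and walks on networks \cite{em,ems,pal}.

Linn and Lawley \cite{LL} showed that these different searches have a common behavior when resetting is frequent. Suppose that the intervals between resets are independent copies of $Y/r$, where $Y$ has unit mean and a finite exponential moment. Let $p=p(r)$ be the probability that a single attempt reaches the target. Their main theorem states that the FPT $T$ obeys
\begin{align}\label{LL}
rpT\tod\Exp,\qquad \E[T^m]\sim\frac{m!}{(rp)^m}\qquad\text{as }r\to\infty,
\end{align}
where $f\sim g$ means $f/g\to1$. They later treated hitting probabilities and cover times in this limit \cite{LLhit,LLcover}, and Wang and Lu \cite{WL} recently found the exact order of the error in the exponential approximation for memoryless resetting.

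These results rest on the independence of the intervals. Independence makes $T$ a geometric sum, for which there is a well-developed theory \cite{renyi,solovyev,brown,kalashnikov}. But if resets are triggered by a fluctuating environment, then one long interval may make another more likely. This matters, because under frequent resetting a diffusive searcher succeeds only during unusually long intervals.

Here, we determine how much dependence \eqref{LL} can tolerate. We let the intervals form a stationary sequence whose dependence at lag $n$ is at most a prescribed number $a(n)$. From $a$, the law of $Y$, and the search process without resetting, we form an explicit probability $p_*\le p$, and we prove that
\begin{align}\label{iff}
rpT\tod\Exp\ \text{ for every such sequence}\quad\Longleftrightarrow\quad p_*\sim p.
\end{align}
Moreover, there is always one such sequence for which $rp_*T\tod\Exp$. Under a mild regularity condition on $a$, no sequence is slower by more than a constant factor, and \eqref{iff} extends to moments. Independent intervals correspond to $a\equiv0$ and $p_*=p$, so \eqref{LL} is a special case.

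The criterion yields a sharp transition. Suppose that the intervals are exponentially distributed, that $a(n)$ decays as $n^{-\gamma}$, and that the searcher finds the target by a short time $t$ with probability $At^be^{-C/t^d}$ to leading order. This covers diffusion ($d=1$) and subdiffusion ($d<1$). Then
\begin{align*}
\lim_{r\to\infty}\frac{p_*}{p}=
\begin{cases}
1&\text{if }\gamma>d,\\
1/2&\text{if }\gamma=d,\\
0&\text{if }\gamma<d.
\end{cases}
\end{align*}

The closest earlier work on dependent sequences is in extreme value theory. If $\tau_k$ is the time needed by the $k$th attempt and $Y_k/r$ is the time allowed, then the first $n$ attempts fail exactly when $\max_{k\le n}Y_k/\tau_k\le r$. This is the maximum of a stochastic volatility model, and $p_*/p$ plays the role of an extremal index \cite{loynes,leadbetter}. Such maxima have been studied for Gaussian log-volatility \cite{bd} and under regular variation \cite{dm,mr,stehr}. For general strongly mixing processes, hitting times of rare events are known to be asymptotically exponential, but with a rate that is left unidentified \cite{as}. We identify the worst-case rate in our setting and assume nothing about the shape of either tail. The idea of weighing a quantile function against a mixing rate, and of proving the resulting condition optimal over a class, comes from the work of Doukhan, Massart, and Rio on the central limit theorem \cite{dmr}.

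Section~\ref{results} states the general theorems and evaluates $p_*$ from the short-time behavior of the search. Section~\ref{examples} works through several searchers and resetting sequences, and section~\ref{discussion} notes what remains open. All proofs are in the Appendix.

\section{Probabilistic setup and main results}\label{results}

\subsection{FPTs under frequent correlated resetting}\label{mainsection}

Let $\tau\in(0,\infty]$ be the FPT without resetting, let $F_\tau(t):=\P(\tau\le t)$, and let $\tau_1,\tau_2,\dots$ be independent copies of $\tau$. Let $Y>0$ be independent of $\tau$, with $\E[Y]=1$ and $S_Y(y):=\P(Y>y)$. As in \cite{LL}, we assume that
\begin{align*}
p=p(r):=\P(\tau<Y/r)>0\quad\text{for all }r>0.
\end{align*}
Since $\tau>0$, we have $p\to0$ as $r\to\infty$.

By a \emph{clock} we mean a strictly stationary sequence $\{Y_n\}_{n\in\Z}$ with marginal law $Y$ that is independent of $\{\tau_n\}$ and does not vary with $r$. The $n$th attempt is allowed time $Y_n/r$. Hence the index of the first successful attempt and the FPT with resetting are
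\begin{align*}
N:=\inf\{n\ge1:\tau_n<Y_n/r\},\qquad T:=\frac1r\sum_{n=1}^{N-1}Y_n+\tau_N,
\end{align*}
with $T=\infty$ if $N=\infty$.

We measure the dependence of a clock at lag $n\ge1$ by
\begin{align*}
\alpha(n):=\sup\big\{|\P(A\cap\{Y_n>y\})-\P(A)S_Y(y)|:\ A\in\sigma(Y_k,k\le0),\ y\in\R\big\}.
\end{align*}
Up to normalization, this is the weak dependence coefficient of \cite{rio,dp}. Replacing $\{Y_n>y\}$ by an arbitrary event in $\sigma(Y_k,k\ge n)$ gives the usual strong mixing coefficient $\bar\alpha(n)\ge\alpha(n)$. Fix a nonincreasing sequence $a(n)\in[0,1]$ that tends to zero, and let $\CC(a)$ be the class of clocks with $\alpha(n)\le a(n)$ for all $n$. For $a\equiv0$, this class contains only the independent clock.

For $u\in(0,1)$, define
\begin{gather*}
y(u):=\inf\{y:S_Y(y)\le u\},\qquad q(u):=\P(\tau<y(u)/r),\\
L(u):=\min\{n\ge1:a(n)\le u\}.
\end{gather*}
All three functions are nonincreasing, and $q(u)\to0$ as $r\to\infty$ for each $u$. Writing $h_k(q):=1-(1-q)^k$, we have $p=\int_0^1q(u)\,\dd u$, and we set
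\begin{align}\label{pstar}
p_*:=\int_0^1\frac{h_{L(u)}(q(u))}{L(u)}\,\dd u\in(0,p].
\end{align}
In words, an interval so long that it is exceeded with probability $u$ gives the searcher a chance $q(u)$ of success. The bound on dependence allows such intervals to arrive in runs of length $L(u)$. A run contains a success with probability $h_{L(u)}(q(u))$, and any further successes in that run are wasted. Thus $p_*$ counts the useful successes per attempt.

Our statements about moments assume that for some $\gamma>0$, $K_0<\infty$, and $\kappa\ge1$,
\begin{align}\label{mom}
a(kn)\le K_0k^{-\gamma}a(n)\quad\text{for all }k,n\ge1,\qquad \E[Y^\kappa]<\infty.
\end{align}
The first condition holds for $a(n)=\min\{1,Kn^{-\gamma}\}$. It holds for every $\gamma$ if $a$ is geometric or identically zero.

\begin{theorem}\label{main}
Let $p_0=p_0(r)$ satisfy $p_0\sim p$. The following statements about the limit $r\to\infty$ are equivalent.
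\begin{enumerate}
\item[(i)] $p_*\sim p$.
\item[(ii)] $rp_0T\tod\Exp$ for every clock in $\CC(a)$.
\item[(iii)] $rp_0T\tod\Exp$ for every clock with $\bar\alpha\le a$.
\end{enumerate}
If these statements and \eqref{mom} hold, then for every clock in $\CC(a)$ and every real $m>0$ with $1/m>1/\gamma+1/\kappa$,
\begin{align}\label{moments}
\E[T^m]\sim\frac{\Gamma(m+1)}{(rp_0)^m}\quad\text{as }r\to\infty.
\end{align}
\end{theorem}

\begin{remark}
For $a\equiv0$, we have $L\equiv1$, so (i) is automatic. Theorem~\ref{main} then gives the exponential law assuming only a finite mean, and it gives \eqref{moments} for all $m<\kappa$. This contains Theorem~1 of \cite{LL}. The proof in the arXiv version of \cite{LL} bounds the second moment of $rpT$, which controls moments of order below two. Theorem~\ref{slow}(b) supplies the bounds needed for the higher orders.
\end{remark}

The next theorem shows that $1/(rp_*)$ is the worst-case search time, whether or not $p_*\sim p$.

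\begin{theorem}\label{slow}
(a) There is a clock with $\bar\alpha\le a$, depending only on $a$ and the law of $Y$, such that for every search process,
\begin{align*}
rp_*T\tod\Exp\quad\text{as }r\to\infty.
\end{align*}
(b) Assume \eqref{mom}, and let $m>0$ satisfy $1/m>1/\gamma+1/\kappa$. There is a constant $c$, depending only on $m$, $\gamma$, $K_0$, $\kappa$, and $\E[Y^\kappa]$, such that
\begin{align*}
\E[T^m]\le\frac{c}{(rp_*)^m}
\end{align*}
for every $r>0$, every search process, and every clock in $\CC(a)$.
\end{theorem}

We can also characterize the searches for which no rate of decay is needed.

\begin{theorem}\label{erg}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\lim_{\delta\to0}\limsup_{r\to\infty}p^{-1}\int_0^\delta q(u)\,\dd u=0$.
\item[(ii)] $rpT\tod\Exp$ for every ergodic clock.
\item[(iii)] $rpT\tod\Exp$ for every clock with $\bar\alpha(n)\to0$.
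\end{enumerate}
\end{theorem}

Condition (i) says that a successful search does not rely on an atypically long interval.

\subsection{Asymptotics of the effective probability $p_*$}\label{charsection}

Like $p$, the quantity $p_*$ can be estimated from the short-time behavior of $F_\tau$.

\subsubsection{Diffusion and subdiffusion}

For a diffusive or subdiffusive searcher that starts a positive distance from the target, one typically has \cite[section~2.2]{LL}
\begin{align}\label{log}
\lim_{t\to0^+}t^d\ln F_\tau(t)=-C<0
\end{align}
for some $d>0$. Often one has the finer estimate
\begin{align}\label{lin}
F_\tau(t)\sim At^be^{-C/t^d}\quad\text{as }t\to0^+,
\end{align}
with $A>0$ and $b\in\R$.

\begin{theorem}\label{diff}
Assume \eqref{log}. Let $S_Y(y)=e^{-y}$ for $y\ge0$, and let $a(n)=\min\{1,Kn^{-\gamma}\}$ with $K,\gamma>0$.
\begin{enumerate}
\item[(a)] If $\gamma>d$, then $p_*\sim p$, and \eqref{moments} holds for every clock in $\CC(a)$ and all $0<m<\gamma$. Further, there is a $c>0$ such that for all large $r$ and every clock in $\CC(a)$,
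\begin{align}\label{ks}
\sup_{x\ge0}\big|\P(rpT>x)-e^{-x}\big|\le\exp(-cr^{d/(d+1)}).
\end{align}
\item[(b)] If $\gamma\le d$, then
\begin{align*}
\ln p_*\sim-\frac{1+\gamma}{\gamma^{d/(d+1)}}\,C^{1/(d+1)}r^{d/(d+1)}\quad\text{as }r\to\infty.
\end{align*}
If $\gamma<d$, then $p_*/p\to0$.
\item[(c)] If $\gamma=d$ and \eqref{lin} holds, then $p_*\sim p/2$. Further, every clock in $\CC(a)$ satisfies
\begin{align*}
\limsup_{r\to\infty}\P(rpT>x)\le e^{-x/2}\quad\text{for all }x>0.
\end{align*}
\item[(d)] If $m>\gamma$, then there is a clock with $\bar\alpha\le a$ for which
\begin{align*}
\liminf_{r\to\infty}r^{-d}\ln\E[T^m]>0.
\end{align*}
Since $\ln(1/p)=O(r^{d/(d+1)})$, this clock violates \eqref{moments}.
\end{enumerate}
\end{theorem}

By Theorem~\ref{slow}(a), the bound in (c) is attained. Hence the worst-case delay at the critical exponent is exactly a factor of two, whatever the value of $K$. The factor comes from cutting a Gaussian peak at its center, as in the critical law of large numbers for sums of random exponentials \cite{bbm}.

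\subsubsection{Other search processes}

A power law at short time is much less sensitive to dependence.

\begin{proposition}\label{power}
Suppose $F_\tau(t)\sim At^b$ as $t\to0^+$, with $A,b>0$. Then $rpT\tod\Exp$ for every ergodic clock if and only if $\E[Y^b]<\infty$. In that case, $p\sim A\,\E[Y^b]r^{-b}$.
\end{proposition}

The sufficiency here is essentially the known absence of extremal clustering when heavy-tailed noise dominates the volatility \cite{dm,stehr}. We include the result because Theorem~\ref{erg} gives both directions at once.

\section{Examples}\label{examples}

\subsection{Diffusive and subdiffusive search}

Let a searcher with diffusivity $D$ start at distance $x_0$ from a point target on the line. Then $F_\tau(t)=\textup{erfc}(x_0/\sqrt{4Dt})$, so \eqref{lin} holds with $d=1$ and $C=x_0^2/(4D)$. For exponential intervals, $p=\exp(-\sqrt{rx_0^2/D})$. Take $a$ as in Theorem~\ref{diff}. The exponential law and the formula $\E[T]\sim1/(rp)$ each hold throughout $\CC(a)$ if and only if $\gamma>1$. (The failure of the latter at $\gamma=1$ follows from Theorems~\ref{slow}(a) and \ref{diff}(c) and Fatou's lemma.) For $\gamma<1$,
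\begin{align*}
\ln p_*\sim-\frac{\gamma^{1/2}+\gamma^{-1/2}}{2}\sqrt{rx_0^2/D}.
\end{align*}

If the mean-squared displacement instead grows as $t^\nu$ with $\nu\in(0,1)$, then typically $d=\nu/(2-\nu)<1$ \cite{LL}. For $d<\gamma<1$, every clock in $\CC(a)$ obeys the exponential law, yet some have a mean FPT far larger than $1/(rp)$.

We give two explicit clocks with exponential intervals. The first is the autoregression $Y_n=\phi Y_{n-1}+\xi_n$ of Gaver and Lewis \cite{gl}, where $\phi\in(0,1)$ and the independent innovations $\xi_n$ are zero with probability $\phi$ and unit exponential otherwise. The variable $W=Y_n-\phi^nY_0$ is independent of the past, and it is zero with probability $\phi^n$ and unit exponential otherwise. Hence $\alpha(n)\le\sup_y\P(W\le y<Y_n)=\phi^n$.

The second is $Y_n=-\ln U_n$, where $U_n=(U_{n-1}+B_n)/2$ and the $B_n$ are independent fair bits. This clock is a time-reversed orbit of the doubling map and is not strongly mixing. Given the past, however, $U_n$ is uniform on a grid of spacing $2^{-n}$, so $\alpha(n)\le2^{-n}$. Both clocks therefore satisfy all of \eqref{LL}, as well as \eqref{ks}, for every search process obeying \eqref{log}.

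\subsection{Search on a discrete network}

For a Markov chain that needs at least $b$ jumps to reach its target, $F_\tau(t)\sim At^b$ \cite[section~3.3]{LL}. By Proposition~\ref{power}, the exponential law holds for any ergodic clock with $\E[Y^b]<\infty$. This includes clocks whose correlations never decay, such as $Y_n=1+\frac12\cos(2\pi(\Theta+n\omega))$ with $\omega$ irrational and $\Theta$ uniform on $[0,1]$.

\subsection{Run and tumble}

A run and tumble particle has a least possible FPT $t_0>0$, which occurs with some probability $f_0\in(0,1)$ \cite[section~3.4]{LL}. Take exponential intervals, let $J:=\inf\{n:a(n)=0\}$, and substitute $u=se^{-rt_0}$ in \eqref{pstar}. Then $q=0$ for $s\ge1$, while $q\to f_0$ and $L\to J$ for $s<1$. Bounded convergence gives
\begin{align*}
\frac{p_*}{p}\to\frac{1-(1-f_0)^J}{Jf_0},
\end{align*}
where the limit is zero if $J=\infty$. The limit equals one only if $a\equiv0$. Thus even dependence between neighboring intervals can change the rate for this searcher.

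\subsection{Non-exponential resetting}

The threshold also depends on the law of $Y$. Let $Y$ be uniform on $[0,2]$, assume \eqref{lin}, and let $a(n)=\min\{1,K/\ln n\}$ with $K>0$. Put $\xi=C(r/2)^d$ and $u=s/(d\xi)$. Uniformly in $u$,
\begin{align*}
\frac{q(u)}{F_\tau(2/r)}=(1+o(1))(1-u)^b\exp\big(-\xi((1-u)^{-d}-1)\big).
\end{align*}
This tends to $e^{-s}$ and is bounded by a constant times $e^{-s/2}$. Since $L(u)=\lceil e^{K/u}\rceil$, we have $\ln(Lq)=\xi(Kd/s-1+o(1))$. The ratio $h_L(q)/(Lq)$ therefore tends to one for $s>Kd$ and to zero for $s<Kd$, and so
\begin{align*}
p_*/p\to e^{-Kd}.
\end{align*}
If instead $a(n)=o(1/\ln n)$, then $Lq\to0$ for every $s$, and $p_*\sim p$. For uniform intervals, the critical decay is thus logarithmic.

\section{Discussion}\label{discussion}

We have characterized when the exponential law of frequent resetting survives dependence between the intervals. The answer is a comparison between $p$ and a single integral $p_*$, which also gives the worst-case search time. The tolerance for dependence varies widely among searchers that behave alike under independent resetting. With exponential intervals, a network searcher tolerates any ergodic clock, a diffusive searcher requires a polynomial rate of decay, and a run and tumble searcher can be slowed by dependence at lag one.

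Our criterion is necessary and sufficient for a class of clocks, and a particular clock may obey \eqref{LL} even when its class does not. We have not settled the borderline moment $m=\gamma>d$ in Theorem~\ref{diff}. We have also not optimized the constant in \eqref{ks}; for Poissonian resetting, the bound in \cite{WL} is more precise. Finally, clocks that respond to the path of the searcher lie outside our framework.

\section{Appendix}

We use the following elementary bounds, valid for $q\in[0,1]$ and $k\ge1$:
\begin{gather}
\frac{h_k(q)}{k}=\int_0^q(1-v)^{k-1}\,\dd v\ge q(1-q)^{k-1}\ge q(1-kq),\label{h1}\\
\tfrac12\min\{1,kq\}\le h_k(q)\le\min\{1,kq\}.\label{h2}
\end{gather}
By \eqref{h1}, $h_k(q)/k$ is nonincreasing in $k$. We write $\Sigma_n:=Y_1+\dots+Y_n$ and
\begin{align*}
p_\ell:=\P\big(\min\{\tau_1,\dots,\tau_\ell\}<Y/r\big)=\int_0^1h_\ell(q(u))\,\dd u,\qquad \ell\ge1.
\end{align*}
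Finally, let $\pi(v)$ be the length of the interval $\{u\in(0,1):q(u)>v\}$. Since $q$ is nonincreasing, this interval starts at zero, and $v\pi(v)\le p$.

\subsection{Proofs of results in section~\ref{mainsection}}

The theorems rely on Lemmas~\ref{block} and \ref{time}, which are stated and proved at the end of this subsection.

\begin{proof}[Proof of Theorem~\ref{main}]
By Slutsky's theorem, we may take $p_0=p$. Since $\alpha\le\bar\alpha$, (ii) implies (iii). If (iii) holds, then both $rpT$ and $rp_*T$ converge to a unit exponential for the clock of Theorem~\ref{slow}(a), which forces (i).

Now assume (i). Let $(U,V)$ be uniformly distributed on the region $\{(u,v)\in(0,1)^2:v<q(u)\}$, which has area $p$. By \eqref{h1},
\begin{align}\label{UV}
\frac{p_*}{p}=\E\big[(1-V)^{L(U)-1}\big],\qquad \frac{p_\ell}{\ell p}=\E\big[(1-V)^{\ell-1}\big].
\end{align}
Since $(1-v)^k\le e^{-kv}$, (i) implies that
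\begin{align}\label{inprob}
(L(U)-1)V\to0\quad\text{in probability}.
\end{align}
The variable $V$ has density $\pi(v)/p\le1/p$, and $U$ is uniform on $(0,\pi(V))$ given $V$. Fix $\eps\in(0,1/2)$ and choose $v_r$ with $\P(V>v_r)=\eps$. The bound on the density gives $v_r\ge p/2$. Set
\begin{align*}
g:=L(\eps^2p/v_r),\qquad \ell:=\lceil\eps/v_r\rceil.
\end{align*}
The event $\{V>v_r,\ U<\eps^2\pi(V)\}$ has probability $\eps^3$. On this event $U<\eps^2p/v_r$, and so $(L(U)-1)V\ge(g-1)v_r$. Hence \eqref{inprob} forces $(g-1)v_r\to0$, and $M:=\ell+g-1$ satisfies $M\sim\ell$.

Next, $(\ell-1)v_r\le\eps$, so \eqref{UV} gives $p_\ell/(\ell p)\ge(1-\eps)^2$. We also have
\begin{align*}
\ell p\le2\eps+p,\qquad a(g)\le\eps^2p/v_r\le\eps\ell p\le4\eps p_\ell.
\end{align*}
Inserting these bounds into \eqref{blockB} gives, for every clock in $\CC(a)$ and every $x>0$,
\begin{align*}
\limsup_{r\to\infty}\big|\P(N>\lfloor x/p\rfloor)-e^{-x}\big|\le4\eps(1+x)+4\eps.
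\end{align*}
Letting $\eps\to0$ and applying Lemma~\ref{time} proves (ii).

For the moments, choose $m'>m$ with $1/m'>1/\gamma+1/\kappa$. By Theorem~\ref{slow}(b) and (i), $\E[(rpT)^{m'}]$ is bounded for large $r$. Thus $(rpT)^m$ is uniformly integrable, and \eqref{moments} follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}(a)]
We build the clock from a Poisson process of overlapping windows. This is a moving-maximum construction, and processes of this kind and their mixing coefficients are studied in \cite{dombry}.

\emph{Step 1: the clock.} Take a Poisson process on $\Z\times(0,1)$, independent of $\{\tau_n\}$, with intensity
\begin{align*}
\frac{\dd u}{(1-u)L(u)}\quad\text{on each line }\{j\}\times(0,1).
\end{align*}
We say that a point $(j,u)$ has mark $u$ and covers the sites $j,\dots,j+L(u)-1$. The marks of the points covering a given site $k$ form a Poisson process with intensity $\dd u/(1-u)$. They therefore have a least element $U_k$, and $\P(U_k>u)=1-u$. Hence $Y_k:=y(U_k)$ defines a clock.

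\emph{Step 2: mixing.} Fix $n$ with $a(n)<1$, the other case being trivial. Let $G$ be the event that some point covers both $0$ and $n$. Such a point has $L(u)>n$, which means $u<a(n)$. Thus $\P(G)\le\P(U_0<a(n))=a(n)$.

Let $A\in\sigma(U_k,k\le0)$ and $A'\in\sigma(U_k,k\ge n)$. Define $\tilde A$ in the same way as $A$, but after deleting all points that cover a site in $[n,\infty)$. Then $\tilde A$ and $A'$ depend on disjoint parts of the Poisson process, so they are independent. Also, $A$ and $\tilde A$ agree outside $G$. Therefore
\begin{align*}
|\P(A\cap A')-\P(A)\P(A')|=\big|\E[(1_A-1_{\tilde A})(1_{A'}-\P(A'))]\big|\le a(n).
\end{align*}
This bounds the strong mixing coefficients of $\{U_k\}$, and hence those of the clock.

\emph{Step 3: conditioning on the searcher.} Given $\{U_k\}$, the attempts succeed independently with probabilities $q(U_k)$. To compute the law of $N$, we may thus declare attempt $k$ successful when $V_k<q(U_k)$, where the $V_k$ are uniform on $(0,1)$ and independent of each other and of the Poisson process. Since $q$ is nonincreasing, this happens exactly when some point $(j,u)$ covering $k$ has $V_k<q(u)$.

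Fix $x>0$ and let $n=\lfloor x/p_*\rfloor$. Let $H(u)$ be the number of $j\in\Z$ for which the window $[j,j+L(u)-1]$ contains a site $k\in[1,n]$ with $V_k<q(u)$. Conditioning on $\{V_k\}$ gives
\begin{align*}
\P(N>n)=\E[e^{-\Lambda}],\qquad \Lambda:=\int_0^1\frac{H(u)}{(1-u)L(u)}\,\dd u.
\end{align*}
Fix $\eps\in(0,1/2)$. Split $\Lambda=\Lambda_1+\Lambda_2$ into the integrals over $(0,\eps)$ and $(\eps,1)$, and split $np_*=I_1+I_2$ in the same way using \eqref{pstar}. Then $I_1,I_2\le x$ and $I_1+I_2\to x$.

\emph{Step 4: small marks.} For fixed $u$, there are $n+L-1$ windows that meet $[1,n]$. They do so in $\ell_j\le L$ sites each, and $\sum_j\ell_j=nL$. We have $\E[H]=\sum_jh_{\ell_j}(q)$ and $(\ell_j/L)h_L(q)\le h_{\ell_j}(q)\le h_L(q)$, so
\begin{align*}
nh_L(q)\le\E[H]\le(n+L)h_L(q).
\end{align*}
Since $\int_0^1h_{L(u)}(q(u))\,\dd u\to0$ by bounded convergence, it follows that
\begin{align*}
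I_1\le\E[\Lambda_1]\le\frac{I_1}{1-\eps}+o(1).
\end{align*}

Let $H^{(k)}$ and $\Lambda_1^{(k)}$ be computed with site $k$ ignored. Then $H-H^{(k)}$ counts the windows in which $k$ is the only qualifying site. Hence $0\le H-H^{(k)}\le L$ and $\sum_k(H-H^{(k)})\le H$. Integrating gives
\begin{align*}
0\le\Lambda_1-\Lambda_1^{(k)}\le2\eps,\qquad\sum_{k=1}^n(\Lambda_1-\Lambda_1^{(k)})\le\Lambda_1.
\end{align*}
We now use the standard variance bound for self-bounding functions \cite[chapter~3]{blm}. As $\Lambda_1^{(k)}$ does not depend on $V_k$, the Efron--Stein inequality gives
\begin{align*}
\textup{Var}(\Lambda_1)\le\sum_{k=1}^n\E\big[(\Lambda_1-\Lambda_1^{(k)})^2\big]\le2\eps\,\E[\Lambda_1]\le4\eps x+o(1).
\end{align*}
Consequently,
\begin{align}\label{L1}
\E|\Lambda_1-I_1|\le2\eps x+2\sqrt{\eps x}+o(1).
\end{align}

\emph{Step 5: large marks.} Restricting \eqref{pstar} to $(\eps/2,\eps)$ and using $h_L(q)\ge q$ gives $p_*\ge\eps q(\eps)/(2L(\eps/2))$. Hence $nq(\eps)$ is bounded as $r\to\infty$. The probability that two sites in $[1,n]$ within distance $L(\eps)$ of each other both have $V_k<q(\eps)$ is at most $nL(\eps)q(\eps)^2$, which tends to zero. Outside this event, no window with $u>\eps$ contains two qualifying sites, and so
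\begin{align*}
\Lambda_2=\sum_{k=1}^n\int_\eps^1\frac{1_{V_k<q(u)}}{1-u}\,\dd u,\qquad
e^{-\Lambda_2}=\prod_{k=1}^n\Big(1-\frac{(\pi(V_k)-\eps)_+}{1-\eps}\Big).
\end{align*}
The factors in this product are independent, and $\E[(\pi(V_k)-\eps)_+]=\int_\eps^1q(u)\,\dd u$. Since $Lq\to0$ uniformly on $(\eps,1)$, \eqref{h1} gives $n\int_\eps^1q(u)\,\dd u=I_2+o(1)$. Therefore
\begin{align}\label{L2}
\E[e^{-\Lambda_2}]=e^{-I_2/(1-\eps)}+o(1).
\end{align}

Finally, $|\E[e^{-\Lambda}]-e^{-I_1}\E[e^{-\Lambda_2}]|\le\E|\Lambda_1-I_1|$. Combining this with \eqref{L1} and \eqref{L2} gives
\begin{align*}
\limsup_{r\to\infty}|\P(N>n)-e^{-x}|\le4\eps x+2\sqrt{\eps x}.
\end{align*}
Letting $\eps\to0$ and applying Lemma~\ref{time} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}(b)]
Let $\ell$ be the least positive integer with $a(\ell)\le2p_\ell$. It exists because $p_\ell\ge p>0$. We claim that
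\begin{align}\label{claim}
p_*\le2p_\ell/\ell.
\end{align}
It suffices to show that $h_L(q)/L\le2h_\ell(q)/\ell$ at each $u$. If $L(u)\ge\ell$, this holds by monotonicity. If $L(u)<\ell$, then the minimality of $\ell$ and the monotonicity of $q$ give
\begin{align*}
u\ge a(\ell-1)>2p_{\ell-1}\ge2u\,h_{\ell-1}(q(u)).
\end{align*}
Thus $(1-q(u))^{\ell-1}>1/2$, and \eqref{h1} yields $h_\ell(q)/\ell\ge q/2\ge h_L(q)/(2L)$. This proves \eqref{claim}.

For integers $j,k\ge1$, apply \eqref{blockA} with $g=k\ell$ and $i=\lceil j/p_\ell\rceil$. By \eqref{claim}, $iM\le4jk\ell/p_\ell\le8jk/p_*$. By \eqref{mom}, $a(g)/p_\ell\le2K_0k^{-\gamma}$. Hence
\begin{align*}
\P(p_*N>8jk)\le e^{-j}+2K_0k^{-\gamma}.
\end{align*}
Choose $\gamma'\in(0,\gamma)$ with $1/m>1/\gamma'+1/\kappa$. Taking $j=\lceil\gamma\ln k\rceil$ for $k\ge2$ shows that $\P(p_*N>z)\le c_1z^{-\gamma'}$ for all $z\ge1$, where $c_1$ depends only on $\gamma$, $\gamma'$, and $K_0$.

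Now let $x,z\ge1$, and use \eqref{sandwich} with $s=x/p_*$ and $n=\lceil z/p_*\rceil\le2z/p_*$. Minkowski's inequality gives $\E[\Sigma_n^\kappa]\le n^\kappa\E[Y^\kappa]$, so Markov's inequality yields
\begin{align*}
\P(rp_*T>x)\le c_1z^{-\gamma'}+(2z/x)^\kappa\,\E[Y^\kappa].
\end{align*}
With $z=x^{\kappa/(\kappa+\gamma')}$, the right side is a constant times $x^{-\kappa\gamma'/(\kappa+\gamma')}$. Since $\kappa\gamma'/(\kappa+\gamma')>m$, integrating this tail bound proves the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
Assume (i), and put $f_r(y):=\P(\tau<y/r)/p$. The functions $u\mapsto f_r(y(u))=q(u)/p$ are nonincreasing and have integral one, so they are bounded by $1/u$. By Helly's selection theorem, every sequence $r\to\infty$ has a subsequence along which they converge pointwise on $(0,1)$. By (i), they also converge in $L^1(0,1)$. Along this subsequence, therefore, $\E|f_r(Y)-f(Y)|\to0$ for some $f$ with $\E[f(Y)]=1$.

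Let $n=\lfloor x/p\rfloor$ and $q_k:=pf_r(Y_k)$. For an ergodic clock, the $L^1$ ergodic theorem gives
\begin{align*}
\E\Big|\frac1n\sum_{k=1}^nf_r(Y_k)-1\Big|\le\E|f_r(Y)-f(Y)|+\E\Big|\frac1n\sum_{k=1}^nf(Y_k)-1\Big|\to0.
\end{align*}
Hence $\sum_{k\le n}q_k\to x$ in probability. Moreover, $\prod_{k\le n}(1-q_k)$ differs from $\exp(-\sum_{k\le n}q_k)$ by at most $\sum_{k\le n}q_k^2$, and for every $\delta\in(0,1)$,
\begin{align*}
\E\Big[\sum_{k=1}^nq_k^2\Big]\le\frac xp\int_0^1q(u)^2\,\dd u\le x\Big(\frac1p\int_0^\delta q(u)\,\dd u+q(\delta)\Big).
\end{align*}
The left side thus tends to zero by (i). It follows that $\P(N>n)=\E[\prod_{k\le n}(1-q_k)]\to e^{-x}$ along the subsequence. Since the original sequence was arbitrary, Lemma~\ref{time} gives (ii).

Strong mixing implies ergodicity, so (ii) implies (iii).

Suppose that (i) fails. Then there are $c>0$ and $r_k\to\infty$ such that $\int_0^{1/k}q(u)\,\dd u\ge cp$ at $r=r_k$. Define
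\begin{align*}
a(n):=\sup\{1/k:\ 1/p(r_k)\ge n\}.
\end{align*}
This sequence is nonincreasing and tends to zero. For $u<1/k$, we have $L(u)>1/p(r_k)$. Hence $p_*\le p/k+(1-c)p$ at $r=r_k$, so $p_*/p$ does not tend to one. By Theorem~\ref{main}, (iii) fails.
\end{proof}

The first lemma is a variant of the classical blocking method \cite{loynes,leadbetter}. From each block we keep only the fastest attempt. This choice does not involve the clock, so we need to control only one interval at a time.

\begin{lemma}\label{block}
Take a clock in $\CC(a)$ and integers $\ell,g\ge1$, and put $M:=\ell+g-1$. For all integers $i,n\ge0$,
\begin{align}
\P(N>iM)&\le(1-p_\ell)^i+\frac{a(g)}{p_\ell},\label{blockA}\\
|\P(N>n)-e^{-np}|&\le(1+np)\Big(1-\frac{p_\ell}{Mp}+Mp\Big)+\frac{a(g)}{p_\ell}.\label{blockB}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{block}]
Let the $j$th block consist of the indices $(j-1)M+1,\dots,(j-1)M+\ell$, and let $k_j$ be the first index in this block at which $\tau_k$ is smallest. Then $k_j-k_{j-1}\ge g$. Let $B_i$ be the event that attempts $k_1,\dots,k_i$ all fail, with $B_0$ the whole space, and let $\mathcal G:=\sigma(\tau_1,\tau_2,\dots)$.

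Given $\mathcal G$, the event $B_{i-1}$ is determined by the clock up to index $k_{i-1}$, and attempt $k_i$ succeeds exactly when $Y_{k_i}>r\tau_{k_i}$. Since the clock is stationary and independent of $\mathcal G$,
\begin{align*}
\big|\P(B_i\,|\,\mathcal G)-(1-S_Y(r\tau_{k_i}))\P(B_{i-1}\,|\,\mathcal G)\big|\le a(g).
\end{align*}
The variable $\P(B_{i-1}\,|\,\mathcal G)$ depends only on the $\tau_k$ in the first $i-1$ blocks. It is therefore independent of $S_Y(r\tau_{k_i})$, which has mean $p_\ell$. Taking expectations gives $|\P(B_i)-(1-p_\ell)\P(B_{i-1})|\le a(g)$, and iterating gives
\begin{align}\label{Bi}
|\P(B_i)-(1-p_\ell)^i|\le a(g)/p_\ell.
\end{align}
Since $\{N>iM\}\subset B_i$, this proves \eqref{blockA}.

Let $n=iM$ and $\delta:=1-p_\ell/(Mp)\ge0$. On $B_i\setminus\{N>n\}$, one of the first $n$ attempts other than $k_1,\dots,k_i$ succeeds. The expected number of such successes is $np-ip_\ell=\delta np$. We thus have
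\begin{align*}
0&\le\P(B_i)-\P(N>n)\le\delta np,\\
0&\le e^{-ip_\ell}-e^{-np}\le\delta np,\\
0&\le e^{-ip_\ell}-(1-p_\ell)^i\le ip_\ell^2\le np\cdot Mp.
\end{align*}
Together with \eqref{Bi}, and taking account of signs, these give
\begin{align*}
|\P(N>n)-e^{-np}|\le np(\delta+Mp)+a(g)/p_\ell.
\end{align*}
Rounding a general $n$ down to a multiple of $M$ increases each of $\P(N>n)$ and $e^{-np}$ by an amount in $[0,Mp]$. This proves \eqref{blockB}.
\end{proof}

The second lemma converts the number of attempts into time.

\begin{lemma}\label{time}
For any clock, any integer $n\ge0$, and any $s\ge0$,
\begin{align}\label{sandwich}
\P(N>n)-\P(\Sigma_n\le s)\le\P(rT>s)\le\P(N>n)+\P(\Sigma_n>s).
\end{align}
Suppose that the clock is ergodic or lies in $\CC(a)$, and let $0<\lambda=\lambda(r)\to0$. If $\P(N>\lfloor x/\lambda\rfloor)\to e^{-x}$ for all $x>0$, then $\P(r\lambda T>x)\to e^{-x}$ for all $x>0$. The same implication holds for the corresponding upper bounds on the limits superior.
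\end{lemma}

\begin{proof}[Proof of Lemma~\ref{time}]
If $N>n$, then $rT\ge\Sigma_n$, and if $N\le n$, then $rT\le\Sigma_n$. This gives \eqref{sandwich}.

Next, $\Sigma_n/n\to1$ in probability. For an ergodic clock, this is the ergodic theorem. For a clock in $\CC(a)$, we write each interval as an integral of indicators to get, for $0<R\le\infty$ and provided that $\min\{Y,R\}$ is square integrable,
\begin{align}\label{hoeff}
\textup{Cov}(\min\{Y_0,R\},\min\{Y_k,R\})=\int_0^R\!\!\int_0^R\textup{Cov}(1_{Y_0>s},1_{Y_k>t})\,\dd s\,\dd t.
\end{align}
For finite $R$, this is at most $R^2a(k)$, so the averages of the truncated intervals converge in $L^2$ to their mean. Truncation changes the averages by $\E[(Y-R)_+]$ in $L^1$, which vanishes as $R\to\infty$.

To conclude, apply \eqref{sandwich} with $s=x/\lambda$ and $n=\lfloor(1\pm\eps)x/\lambda\rfloor$, and let $r\to\infty$ and then $\eps\to0$.
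\end{proof}

\subsection{Proofs of results in section~\ref{charsection}}

\begin{proof}[Proof of Theorem~\ref{diff}]
Let $w:=(Cr^d)^{1/(d+1)}$ and substitute $u=e^{-wz}$, so that $y(u)=wz$. Since $w/r\to0$ and $L(u)=\lceil(K/u)^{1/\gamma}\rceil$, \eqref{log} gives
\begin{align}\label{scale}
\ln q=-w(z^{-d}+o(1)),\qquad\ln L=wz/\gamma+O(1),
\end{align}
uniformly for $z$ in compact subsets of $(0,\infty)$. The range $z<\eps$ contributes at most $q(e^{-w\eps})=e^{-w(\eps^{-d}+o(1))}$ to $p$ and to $p_*$, and the range $z>1/\eps$ contributes at most $e^{-w/\eps}$. Both are negligible for small $\eps$.

The function $z+z^{-d}$ has its unique minimum at $z_0:=d^{1/(d+1)}$, where $z_0/d=z_0^{-d}$. Let $Z$ have density $we^{-wz}q(e^{-wz})/p$ on $(0,\infty)$. Laplace's method shows that for each $\eta>0$ there is a $c>0$ with
\begin{align}\label{conc}
\ln p\sim-w(d+1)z_0^{-d},\qquad\P(|Z-z_0|>\eta)=O(p^c).
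\end{align}
With $q$ and $L$ evaluated at $u=e^{-wZ}$, we also have
\begin{align}\label{ratios}
\frac{p_*}{p}=\E\Big[\frac{h_L(q)}{Lq}\Big],\qquad\frac{p_\ell}{\ell p}=\E\Big[\frac{h_\ell(q)}{\ell q}\Big].
\end{align}
By \eqref{h1} and \eqref{h2}, the ratio $h_k(q)/(kq)$ lies between $1-kq$ and $\min\{1,1/(kq)\}$.

\emph{Part (a).} Since $\gamma>d$, we have $z/\gamma<z^{-d}$ near $z_0$, so $Lq\to0$ uniformly there. By \eqref{conc} and \eqref{ratios}, $p_*\sim p$. All moments of $Y$ are finite, so Theorem~\ref{main} gives \eqref{moments} for $m<\gamma$.

To prove \eqref{ks}, choose $\theta$ with $1/(1+\gamma)<\theta<1/(1+d)$, and let
\begin{align*}
g:=\lceil p^{-1/(1+\gamma)}\rceil,\qquad\ell:=\lceil p^{-\theta}\rceil.
\end{align*}
Below, $c_1,c_2>0$ and all implied constants are independent of the clock. At $z=z_0$, we have $q=p^{1/(1+d)+o(1)}$. Hence $\ell q$ is at most a positive power of $p$ on a small neighborhood of $z_0$. By \eqref{conc} and \eqref{ratios}, $1-p_\ell/(\ell p)$ is also at most a positive power of $p$ for large $r$. Further, $g/\ell$ and $a(g)/p_\ell$ are $O(p^{\theta-1/(1+\gamma)})$, and $Mp=O(p^{1-\theta})$. Thus \eqref{blockB} gives
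\begin{align*}
|\P(N>n)-e^{-np}|=O((1+np)p^{c_1})\quad\text{uniformly in }n.
\end{align*}

The integrand in \eqref{hoeff} is at most $\min\{a(k),e^{-s},e^{-t}\}\le(a(k)e^{-s-t})^{1/3}$. Taking $R=\infty$ gives $\textup{Cov}(Y_0,Y_k)\le9a(k)^{1/3}$, and so $\textup{Var}(\Sigma_n)=O(n^{2-c_2})$ for some $c_2\in(0,1)$. Put $\eta=p^{c_2/3}$ and let $0\le x\le\ln(1/p)$. Apply \eqref{sandwich} with $s=x/p$, taking $n=\lceil(x+\eta)/p\rceil$ in the lower bound and $n=\lfloor(x-\eta)/p\rfloor$ in the upper bound. (If $x<\eta$, use $1\le e^{-x}+\eta$ for the upper bound instead.) Chebyshev's inequality gives
\begin{align*}
|\P(rpT>x)-e^{-x}|=O\big(p^{c_1}\ln(1/p)+\eta+p^{c_2}\eta^{-2}\ln^2(1/p)\big).
\end{align*}
By monotonicity, a bound of the same order holds for $x>\ln(1/p)$. The right side is at most a positive power of $p$ for large $r$, so \eqref{conc} gives \eqref{ks}.

\emph{Part (b).} By \eqref{h2}, $h_L(q)/L$ is within a factor of two of $\min\{q,1/L\}$. Hence \eqref{scale} and Laplace's method give
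\begin{align*}
\ln p_*\sim-w\min_{z>0}\big(z+\max\{z^{-d},z/\gamma\}\big).
\end{align*}
The two terms in the maximum are equal at $z_1:=\gamma^{1/(d+1)}\le z_0$. The function being minimized decreases on $(0,z_1)$ and increases on $(z_1,\infty)$. Its minimum is therefore $z_1(1+1/\gamma)=(1+\gamma)\gamma^{-d/(d+1)}$, as claimed. If $\gamma<d$, this equals $z_1+z_1^{-d}>z_0+z_0^{-d}$, so $p_*/p\to0$.

\emph{Part (c).} Under \eqref{lin}, the density of $Z$ is proportional to $(1+o(1))z^be^{-w(z+z^{-d})}$, uniformly near $z_0$. By \eqref{conc} and Laplace's method, $\sqrt w(Z-z_0)$ converges in distribution to a nondegenerate centered normal variable, and $\ln p=-w(d+1)z_0^{-d}+O(\ln w)$. Let $g:=\lceil p^{-1/(1+d)}\rceil$ and $\ell:=\lceil r\rceil g$. Since $\ln r=O(\ln w)$, for $Z$ near $z_0$ we have
\begin{align*}
\ln(Lq)&=w(Z/d-Z^{-d})+O(\ln w),\\
\ln(\ell q)&=w(z_0^{-d}-Z^{-d})+O(\ln w).
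\end{align*}
Both functions in parentheses vanish at $z_0$ and have a positive derivative there. Hence each logarithm, divided by $\sqrt w$, converges in distribution to a nondegenerate centered normal variable. Each ratio inside the expectations in \eqref{ratios} thus converges in distribution to a variable that is $0$ or $1$ with equal probability. This gives $p_*\sim p/2$ and $p_\ell\sim\ell p/2$.

Further, $M\sim\ell$, $Mp\to0$, and
\begin{align*}
\frac{a(g)}{\ell p}\le\frac{K}{rg^{1+d}p}\le\frac Kr\to0.
\end{align*}
Applying \eqref{blockA} with $i=\lfloor x/(Mp)\rfloor$ gives $\limsup_{r\to\infty}\P(N>\lfloor x/p\rfloor)\le e^{-x/2}$. Lemma~\ref{time} with $\lambda=p/2$ transfers this bound to $T$.

\emph{Part (d).} Take $\{U_k\}$ from the proof of Theorem~\ref{slow}(a), and let $Y_k:=-\ln U_k'$, where $U_k'$ is the fractional part of $U_k+1/4$. This clock has exponential marginals, and $\bar\alpha\le a$ by Step~2 of that proof. If $U_k<1/2$, then $\ln(4/3)\le Y_k\le\ln4$.

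Let $n$ be so large that $a(2n)<1/2$. For $u<a(2n)$, we have $L(u)>2n$, so more than $L(u)/2$ windows of length $L(u)$ contain all of $1,\dots,n$. The mean number of points with mark below $a(2n)$ that cover all these sites is therefore at least $a(2n)/2$. Hence $U_1,\dots,U_n$ are all below $1/2$ with probability at least $a(2n)/4$.

Now take $n=\lfloor1/(2F_\tau((\ln4)/r))\rfloor$, so that $\ln n\sim C(r/\ln4)^d$ by \eqref{log}. On the event just described, a union bound shows that the first $n$ attempts all fail with conditional probability at least $1/2$. In that case $rT\ge n\ln(4/3)$. Thus, for large $r$,
\begin{align*}
\E[(rT)^m]\ge\tfrac18a(2n)\big(n\ln(4/3)\big)^m\ge cn^{m-\gamma}
\end{align*}
for some $c>0$. Taking logarithms proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{power}]
There is an $A'$ with $F_\tau(t)\le A't^b$ for all $t>0$. Hence $r^bq(u)\le A'y(u)^b$, and $r^bq(u)\to Ay(u)^b$ for each $u$. If $\E[Y^b]<\infty$, then dominated convergence gives $r^bp\to A\,\E[Y^b]$ and
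\begin{align*}
\frac1p\int_0^\delta q(u)\,\dd u\to\frac1{\E[Y^b]}\int_0^\delta y(u)^b\,\dd u.
\end{align*}
This vanishes as $\delta\to0$, so condition (i) of Theorem~\ref{erg} holds. If $\E[Y^b]=\infty$, then $r^bp\to\infty$ by Fatou's lemma, whereas $r^b\int_\delta^1q(u)\,\dd u\le A'y(\delta)^b$. The left side of the display then tends to one for every $\delta$, so the condition fails.
\end{proof}

\end{document}
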